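# Stable logarithmic blow-up for a fourth order parabolic PDE involving the Hessian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the singularities of the epitaxial growth equation $u_t+\Delta^2u=\det(D^2u)$ in two space dimensions. We first classify the radial solutions of the Cauchy problem whose initial datum has a nonnegative Fourier transform. Such a solution is either global, with Hessian of order at most $t^{-1/2}$, or it blows up at the origin only. In the second case the Hessian has the self-similar size $(T-t)^{-1/2}$ and the height is comparable to $-\log(|x|+(T-t)^{1/4})$. We then prove that this blow-up is stable under radial perturbations, with no sign condition. In the disc, under either Dirichlet or Navier conditions, it occurs for an open set of radial data in the energy space. For these data the height becomes infinite while every $L^p$ norm with $p<\infty$ stays bounded.

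**Résumé.** Pour l'équation $u_t+\Delta^2u=\det(D^2u)$ dans le plan, nous montrons qu'une solution radiale de type positif est globale ou bien explose à la vitesse autosimilaire, avec une singularité logarithmique. Ce régime est stable par perturbations radiales et persiste dans le disque, sous les conditions de Dirichlet ou de Navier.

## 1. Introduction

On scales much larger than the atomic one, a crystalline film grown by epitaxy is described by its height $u(x,t)$ above a point $x$ of a planar substrate. After rescaling, and in the absence of deposition, the geometric theory of surface growth in [6] leads to the equation

$$u_t+\Delta^2u=\det(D^2u).\tag{1.1}$$

The biharmonic term flattens the film. The determinant is the Gauss curvature to leading order, and it raises the top of a mound. We consider (1.1) in $\mathbb R^2$ and in the unit disc $\Omega$. In the disc we impose either the Dirichlet conditions $u=u_\nu=0$ or the Navier conditions $u=\Delta u=0$ on $\partial\Omega$.

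Escudero, Gazzola and Peral [9] proved local well-posedness in $W^{2,2}$ for both boundary value problems, and finite time blow-up for large classes of Dirichlet data. Their arguments proceed by contradiction and do not describe the singularity. They asked which $L^p$ norms diverge, whether the height remains bounded, and what happens under Navier conditions. The role of self-similarity in the blow-up was raised in [8].

Further blow-up criteria were obtained in [19]. Blow-up of the $L^2$ norm was asserted in [20], and we return to this point in Section 6. Escudero [7] showed that the gradient cannot stay bounded and found explicit singular solutions under other boundary conditions. Small solutions in Wiener spaces were studied in [14]. To our knowledge, the literature contains no determination of the rate or of the shape of the blow-up for the Dirichlet or the Navier problem.

For the semilinear heat equation, the blow-up rate [13] and its stability [11] are classical. Much less is known at higher order, where the maximum principle and the Giga–Kohn monotonicity formula are unavailable. Special blow-up solutions of $u_t+(-\Delta)^mu=|u|^{p-1}u$ with $m$ odd were constructed in [12]. For fourth order equations, the picture of generic blow-up rests largely on asymptotic and numerical work [2, 5, 10].

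In this paper we identify a stable singularity of (1.1). We say that a solution *blows up logarithmically* at time $T<\infty$ if it extends smoothly up to $t=T$ away from the origin and, for $t$ close to $T$ and $|x|<1$,

$$\frac{c}{\sqrt{T-t}}\le\|D^2u(t)\|_{L^\infty(B_{1/2})}\le\frac{C}{\sqrt{T-t}},\tag{1.2}$$

$$c\log\frac1{|x|+(T-t)^{1/4}}-C'\le u(x,t)\le C\log\frac1{|x|+(T-t)^{1/4}}+C'.\tag{1.3}$$

Here $c,C>0$ are absolute constants, and only $C'$ depends on the solution. The rate (1.2) is the one predicted by the scaling $u(\lambda x,\lambda^4t)$, usually called type I.

Our first main result, Theorem 4.5, concerns radial data in $\mathbb R^2$ with nonnegative Fourier transform, such as Gaussians of any height and width. *Every* such solution is either global, with $\|D^2u(t)\|_\infty\le Ct^{-1/2}$, or blows up logarithmically. Our second main result, Theorem 5.1, states that logarithmic blow-up occurs for a nonempty *open* set of radial data in the energy space of the disc, under both sets of boundary conditions. On this open set the questions of [9] have a complete answer: the height is unbounded, and no $L^p$ norm with $p<\infty$ diverges. All our results are for radial solutions, and we do not prove convergence to a self-similar profile.

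Radial solutions of (1.1) correspond to solutions of a quadratic Cahn–Hilliard equation in $\mathbb R^4$, whose flow preserves positivity of the Fourier transform. The use of such positivity to prove blow-up goes back to Palais [17] and Montgomery-Smith [16]; see also [3]. Here it yields upper bounds. We prove a Liouville theorem and combine it with a rescaling argument in the manner of [18].

This alone does not give the rate, because paraboloids are exact solutions: a faster blow-up could look like a paraboloid of slowly increasing curvature. We exclude this possibility as follows. A slow increase of the curvature requires some Fourier mass away from zero. The nonlinearity carries part of this mass to the frequencies at which the paraboloid is unstable, and there it is amplified too quickly.

For stability we iterate a renormalization step, as in [4], but use no spectral information. We show instead that each step halves the distance to a fixed class of solutions with nonnegative Fourier transform.

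The paper is organized as follows. Section 2 reformulates the radial problem in Fourier variables. Section 3 contains the Liouville theorem and the estimate of the blow-up rate. In Section 4 we allow a source term, prove stability, and describe the singularity. Section 5 treats the Dirichlet and Navier problems. Section 6 contains a further result and some open problems.

## 2. The radial problem

Unless another dependence is indicated, $c$ and $C$ are positive absolute constants.

### 2.1. A convolution equation in dimension four

If $u$ is radial, put $w=-u_r/r$ and regard $w$ as a radial function on $\mathbb R^4$. The operator $r^{-1}\partial_r$ intertwines the radial Laplacians in dimensions two and four. Moreover $\det(D^2u)=w^2+\frac r2(w^2)_r$. Hence (1.1) gives

$$w_t+\Delta^2w+\tfrac12\Delta(w^2)=0\qquad\text{in }\mathbb R^4.\tag{2.1}$$

Let $\mathcal M$ be the space of finite, real, rotation invariant measures on $\mathbb R^4$, with the total variation norm. We write

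$$|\mu|_\beta=\int|\xi|^\beta\,d|\mu|,\qquad\|\mu\|=|\mu|_0+|\mu|_{-3/2}.$$

With $J_0,J_1$ the Bessel functions, set

$$W_\mu(x)=\int e^{ix\cdot\xi}\,d\mu=\int\frac{2J_1(|\xi||x|)}{|\xi||x|}\,d\mu,\qquad U_\mu(x)=2\int\frac{J_0(|\xi||x|)}{|\xi|^2}\,d\mu.$$

The second function is defined on $\mathbb R^2$ when $|\mu|_{-2}<\infty$, and $W_\mu=-r^{-1}\partial_rU_\mu$.

A radial function $v(x)=\int_{\mathbb R^2}e^{ix\cdot\xi}\hat v(\xi)\,d\xi$ equals $U_{[v]}$, where $[v]$ is the measure on $\mathbb R^4$ with density $\hat v(|\xi|)/2\pi$. We have $|[v]|_\beta=\frac12\int_{\mathbb R^2}|\xi|^{\beta+2}|\hat v|$. In particular, if $v\in C^4(\mathbb R^2)$ is supported in $\overline\Omega$, then

$$\|[v]\|+|[v]|_{-2}\le C\|v\|_{C^4}.\tag{2.2}$$

Using $|J_1(s)|\le Cs^{-1/2}$ and the operator norm on matrices, we also have

$$|W_\mu(x)|\le C|x|^{-3/2}|\mu|_{-3/2},\qquad\|D^2U_\mu\|_\infty\le|\mu|_0,\qquad D^2U_\mu(0)=-\mu(\mathbb R^4)\,I.\tag{2.3}$$

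If $|\mu|_{-2}+|\mu|_4<\infty$, then $\Delta^2U_\mu=U_{|\xi|^4\mu}$ and $\det(D^2U_\mu)=U_{\frac12|\xi|^2\mu*\mu}$. Indeed, the two sides of the last identity have the same radial derivative, and both vanish at infinity. Thus equation (1.1) with a source $U_g$ becomes $\partial_t\mu+|\xi|^4\mu=\frac12|\xi|^2\mu*\mu+g$. We study its integral form

$$\mu(t)=e^{-t|\xi|^4}\mu_0+\int_0^te^{-(t-s)|\xi|^4}\Big(\tfrac12|\xi|^2\,\mu(s)*\mu(s)+g(s)\Big)ds.\tag{2.4}$$

The source $g:[0,\infty)\to\mathcal M$ is bounded, and continuous except at finitely many times.

Let $\mathcal S_\lambda\mu$ be $\lambda^{-2}$ times the image of $\mu$ under $\xi\mapsto\xi/\lambda$. Then $U_{\mathcal S_\lambda\mu}(x)=U_\mu(x/\lambda)$ and

$$|\mathcal S_\lambda\mu|_\beta=\lambda^{-2-\beta}|\mu|_\beta,\qquad\|\mathcal S_\lambda\mu\|\le\lambda^{-1/2}\|\mu\|\quad(\lambda\ge1).\tag{2.5}$$

If $\mu$ solves (2.4), so does $\mathcal S_\lambda\mu(t_0+\lambda^{-4}t)$, with source $\lambda^{-4}\mathcal S_\lambda g(t_0+\lambda^{-4}t)$.

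**Lemma 2.1.** *For each $\mu_0\in\mathcal M$, equation (2.4) has a unique maximal solution $\mu\in C([0,T);\mathcal M)$. If $T<\infty$, then $|\mu(t)|_0\to\infty$ as $t\to T$. Moreover:*

*(i) For $\beta\in\{3/2,2\}$,*
$$|\mu(t)|_{-\beta}\le|\mu_0|_{-\beta}+\int_0^t\Big(C(t-s)^{-\frac{2-\beta}4}|\mu(s)|_0^2+|g(s)|_{-\beta}\Big)ds.$$

*(ii) Let $p$ be a solution without source on $[0,\theta]$, with $\theta\le A$ and $|p(t)|_0\le A$. There is $C_A$ such that, if $\|\mu_0-p(0)\|\le\varepsilon$, $\sup\|g\|\le\varepsilon$ and $\varepsilon\le1/C_A$, then $T>\theta$ and $\|\mu-p\|\le C_A\varepsilon$ on $[0,\theta]$.*

*(iii) If $g=0$ and $|\mu|_0\le A$ on $[t-\delta,t]$, then $|\mu(t)|_k\le C(k,A,\delta)$ for all $k\in\mathbb N$.*

*(iv) If $g=0$, then $0\le\mu_0\le\nu_0$ implies $0\le\mu(t)\le\nu(t)$ for as long as $\nu$ exists.*

*Proof.* We use $|\mu*\nu|_0\le|\mu|_0|\nu|_0$ and $|\xi|^\gamma e^{-t|\xi|^4}\le C_\gamma t^{-\gamma/4}$. With $\gamma=2$, the Picard iteration converges on a time interval that depends only on $|\mu_0|_0$ and $\sup|g|_0$. The iteration preserves order, which gives (iv).

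Statement (i) is the case $\gamma=2-\beta$. For (ii), write $\mu*\mu-p*p=(\mu+p)*(\mu-p)$, take $\gamma=2$ and $\gamma=1/2$, and apply the singular Gronwall inequality. Statement (iii) follows by induction from the case $\gamma=3$ and the bound $|\mu*\mu|_k\le2^k|\mu|_0|\mu|_k$. ∎

We write $T(\mu_0)$ for the maximal time when $g=0$.

### 2.2. Two auxiliary estimates

Let $S_r=\{\xi\in\mathbb R^4:\ r\le|\xi|\le2r\}$, and let $B_r$ be the closed ball of radius $r$ centered at the origin.

**Lemma 2.2.** *Let $\mu,\nu\in\mathcal M$.*

*(i) If $|\mu|_{-3/2}$ and $|\nu|_{-3/2}$ are finite, then $\mu*\nu$ has a density, and*
$$|(\mu*\nu)(\xi)|\le|\xi|^{-1}|\mu|_{-3/2}|\nu|_{-3/2}.$$

*(ii) If $\mu\ge0$, then $\mu*\mu\ge c\,r^{-4}\mu(S_r)^2\,d\xi$ on $\{\frac54r\le|\xi|\le\frac74r\}$.*

*(iii) If $\mu\ge0$, then $(\mu*\mu)(S_r)\ge\frac13\mu(B_{r/10})\,\mu(S_r)$.*

*Proof.* Each measure in $\mathcal M$ is a superposition of the uniform probabilities $\sigma_\rho$ on the spheres of radius $\rho\ge0$. The angle $\vartheta$ between independent uniform directions in $\mathbb R^4$ has density $\frac2\pi\sin^2\vartheta$. Hence, for $\rho,\rho'>0$, the measure $\sigma_\rho*\sigma_{\rho'}$ has density

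$$\frac{\sin\vartheta}{\pi^3\rho\rho'|\xi|^2},\qquad|\xi|^2=\rho^2+\rho'^2+2\rho\rho'\cos\vartheta,$$

on $|\rho-\rho'|<|\xi|<\rho+\rho'$. Since $|\xi|\ge\max\{\rho,\rho'\}\sin\vartheta$, this density is at most $(\rho\rho')^{-3/2}|\xi|^{-1}$. This proves (i). In the range of (ii), with $\rho,\rho'\in[r,2r]$, the factor $\sin\vartheta$ is bounded below.

For (iii), fix $\xi\in S_r$ and let $\eta$ be uniform on a sphere of radius at most $r/10$. If $|\xi|\le\frac32r$, then $\xi+\eta\in S_r$ whenever $\cos\vartheta\ge0$. If $|\xi|>\frac32r$, the same holds whenever $\cos\vartheta\le-\frac1{30}$. Both events have probability larger than $\frac13$. ∎

**Lemma 2.3.** *Let $O'\Subset O\subset\mathbb R^4$ be bounded open sets, and let $w$ be a smooth solution of (2.1) in $O\times[0,t^*)$, with $t^*\le1$. Assume that $|w|\le A(t^*-t)^{-1/8}$ and $\|w(0)\|_{C^{k+1}(O)}\le A$. Then $\|w(t)\|_{C^k(O')}\le C(A,k,O,O')$ for all $t<t^*$.*

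*Proof.* For $\chi\in C_c^\infty(O)$ there are $b_\alpha,c_\alpha\in C_c^\infty(O)$ such that

$$(\partial_t+\Delta^2)(\chi w)=\sum_{|\alpha|\le3}\partial^\alpha(b_\alpha w)+\sum_{|\alpha|\le2}\partial^\alpha(c_\alpha w^2).$$

The kernel of $\partial^\alpha e^{-t\Delta^2}$ has $L^1$ norm $C_\alpha t^{-|\alpha|/4}$. The integrals

$$\int_0^t(t-s)^{-3/4}(t^*-s)^{-1/8}ds,\qquad\int_0^t(t-s)^{-1/2}(t^*-s)^{-1/4}ds$$

are uniformly bounded. Therefore $\chi w$ is bounded.

For $|\alpha|\le3$ and $t\le1$, the operator $\partial^\alpha e^{-t\Delta^2}$ maps $C^\beta$ to $C^{\beta+1/2}$ with norm $O(t^{-7/8})$. Each repetition of the argument with a smaller cut-off thus gains half a derivative. ∎

## 3. The Cauchy problem without source

In this section $g=0$ and $\mu_0\ge0$, and we call $\mu$ a *positive solution*. An atom at $\xi=0$ is allowed. We put

$$a(t)=|\mu(t)|_0,\qquad m_r(t)=\mu(t)(S_r),\qquad y_r(t)=\int_{S_r}|\xi|^{-2}d\mu(t),$$

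so that $r^2y_r\le m_r\le4r^2y_r$. By (2.3), $a(t)=\|D^2u(t)\|_\infty$ when $u=U_\mu$ is defined.

### 3.1. Preliminary lemmas

**Lemma 3.1.** *A nonzero positive solution has the following properties.*

*(i) We have $a'=\int|\xi|^2(a-|\xi|^2)\,d\mu\le a^3/4$. Hence $(a^{-2})'\ge-\frac12$, and $a(t)^2\ge2/(T-t)$ if $T<\infty$.*

*(ii) We have $y_r'\ge\big(\frac16\mu(B_{r/10})-4r^2\big)m_r$.*

*(iii) If $T=\infty$, then $m_r(t)\le Cr^2$ for all $r$ and $t$.*

*(iv) Let $r\le R$, $0<\delta\le1$ and $t+\delta<T$. Then*
$$\mu(t+\delta)\ge c_R\,\delta\,r^{-2}m_r(t)^2\,d\xi\quad\text{on }\{\tfrac54r\le|\xi|\le\tfrac74r\},$$
$$m_{r'}(t+\delta)\ge c_R\,\delta\,r^2m_r(t)^2\quad\text{for }\tfrac34r\le r'\le\tfrac32r.$$

*Proof.* Since $\mu$ is even, $\frac12\iint|\xi+\eta|^2d\mu\,d\mu=a|\mu|_2$. This gives (i). Next,

$$y_r'\ge-4r^2m_r+\tfrac12(\mu*\mu)(S_r).$$

Lemma 2.2(iii) then gives (ii), and Lemma 2.2(ii) gives $y_r'\ge m_r(cm_r-4r^2)$. If $y_r$ ever exceeds $8/c$, then $y_r'\ge\frac c2r^4y_r^2$ from that time on, and $T<\infty$. This proves (iii), by the method of Kaplan [15].

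Finally, $\mu(s)\ge e^{-(s-t)|\xi|^4}\mu(t)$ for $s\ge t$. Inserting this and Lemma 2.2(ii) in (2.4) gives the first bound in (iv). The second follows because $[r',2r']\cap[\frac54r,\frac74r]$ has length at least $r/4$. ∎

### 3.2. Entire solutions

**Theorem 3.2.** *Let $\mu$ be a positive solution defined for all $t\in\mathbb R$, with $\sup a<\infty$. Then $\mu(t)\equiv a_0\delta_0$ for some $a_0\ge0$.*

*Proof.* By (2.4), the mass $a_0=\mu(t)(\{0\})$ does not depend on $t$.

**Step 1. The case $a_0>0$.** If $4r^2<a_0/6$, Lemma 3.1(ii) gives $y_r'\ge\gamma_ry_r$ with $\gamma_r>0$. Since $y_r$ is bounded, it vanishes identically. If some $m_R(t)$ were positive, repeated use of Lemma 3.1(iv) would make $m_r$ positive at a later time for such a small $r$. Hence $\mu=a_0\delta_0$.

**Step 2. The case $a_0=0$: the energy.** In this step constants may depend on $\mu$. By Lemma 3.1(iii), $|\mu(t)|_{-3/2}\le C$. By Lemma 2.1(iii), all moments of nonnegative order are bounded.

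We may therefore send the initial time to $-\infty$ in (2.4), and the linear term disappears. Lemma 2.2(i) shows that $\mu(t)$ has a density bounded by $C|\xi|^{-3}$. Consequently $w=W_\mu$ satisfies

$$|w|\le C(1+|x|)^{-3/2},\qquad\int_{\mathbb R^4}|\nabla w|^2\le C|\mu|_{-1}\le C\,a^{1/3}.\tag{3.1}$$

The last inequality is Hölder's inequality between $|\mu|_0$ and $|\mu|_{-3/2}$.

The function $z=\Delta w+\frac12w^2$ corresponds to the measure $-|\xi|^2\mu+\frac12\mu*\mu$. This measure has bounded moments and a density $O(|\xi|^{-1})$. So $z$ and $w_t=-\Delta z$ are bounded in $W^{k,2}(\mathbb R^4)$ for every $k$. It follows that

$$E(t)=\int_{\mathbb R^4}\Big(\tfrac12|\nabla w|^2-\tfrac16w^3\Big)$$

is bounded and Lipschitz, with $E'=-\int|\nabla z|^2$.

**Step 3. The limits as $t\to\pm\infty$.** Choose $t_j\to+\infty$ with $\|\nabla z(t_j)\|_2\to0$. Along a subsequence, $w(t_j)\to V$ in $C^2_{\rm loc}$. The function $V$ is radial, vanishes at infinity, and solves $-\Delta V=V^2/2$. Thus

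$$-r^3V'(r)=\tfrac12\int_0^rs^3V(s)^2\,ds,$$

and $V$ is nonincreasing and nonnegative.

Suppose that $V\not\equiv0$. Then $V\ge cr^{-2}$ for large $r$, so the integral diverges and $r^2V\to\infty$. But monotonicity gives $-V'\ge rV^2/8$, whence $V\le16r^{-2}$. This contradiction shows that $V=0$.

Thus $a(t_j)=w(0,t_j)\to0$. By (3.1) and dominated convergence, $E(t_j)\to0$. The same argument applies as $t\to-\infty$. Since $E$ is monotone, $E\equiv0$, and so $z\equiv0$. Each $w(t)$ then solves the equation for $V$ and must vanish. ∎

**Corollary 3.3.** *Let $\mu_n$ be positive solutions on $[-L_n,L_n]$, with $L_n\to\infty$ and $|\mu_n|_0\le2$. Then $|\mu_n(0)|_2\to0$.*

*Proof.* By Lemma 2.1(iii), all moments of $\mu_n$, and the total variation of $\partial_t\mu_n$, are bounded on compact time intervals. Every subsequence therefore has a further subsequence that converges narrowly at each time, together with its moments. The limit is a bounded positive solution on $\mathbb R$. By Theorem 3.2, its second moment is zero. ∎

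### 3.3. The blow-up rate

The next estimate is the main tool of the paper. It implies that once the Hessian has been amplified by a universal factor, blow-up must follow within the self-similar time.

**Theorem 3.4.** *There is an absolute constant $K\ge1$ such that every positive solution, with maximal time $T\le\infty$, satisfies*

$$a(t)\le K\Big(a(0)+(T-t)^{-1/2}\Big)\qquad\text{for }0\le t<T.\tag{3.2}$$

*Proof.* **Step 1. Reduction to slow growth.** Suppose that (3.2) fails for every $K$. Then there are positive solutions, whose index $n$ we omit, and finite times $T'<T$ such that

$$K_n:=\max_{0\le t<T'}\frac{a(t)}{a(0)+(T'-t)^{-1/2}}\to\infty.$$

Let the maximum be attained at $t_n$, and rescale so that $a(t_n)=1$. Then $a(0)\le1/K_n$ and $T'-t_n\ge K_n^2$. Moreover, $a\le1$ on $[0,t_n]$ and $a\le\sqrt2$ on $[0,t_n+K_n^2/2]$.

Let $s_n$ be the last time before $t_n$ at which $a=\frac12$. Lemma 3.1(i) gives $s_n\ge2(K_n^2-4)$. By Corollary 3.3,

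$$\varepsilon_n:=\sup_{s_n\le t\le t_n}|\mu(t)|_2\to0.$$

On $[s_n,t_n]$ we have $\frac12\le a\le1$. Lemma 3.1(i) then yields

$$a'\le\int_{B_1}|\xi|^2\,d\mu\le\varepsilon_n.\tag{3.3}$$

**Step 2. Mass away from zero.** The integral of $a'$ over $[s_n,t_n]$ is $\frac12$, while $\int_0^\infty(1+s)^{-11/10}ds=10$. Hence there is $\bar t\in[s_n,t_n]$ such that

$$a'(\bar t)\ge\tfrac1{20}\tau^{-11/10},\qquad\tau:=1+t_n-\bar t.$$

By (3.3), $\tau\to\infty$.

Define $r_0$ by $r_0^2=\frac1{40}\tau^{-11/10}$. At time $\bar t$, the ball $B_{r_0}$ contributes at most $r_0^2$ to the integral in (3.3). So the set $\{r_0\le|\xi|\le1\}$ contributes at least $r_0^2$. This set is covered by $O(\log\tau)$ shells. For large $n$ there is therefore $r\in[r_0,1]$ with $m_r(\bar t)\ge\tau^{-2}$.

**Step 3. Transport to an unstable frequency.** Put $r_*=1/20$. We can join $r$ to $r_*$ by a chain of radii in $[r_0,1]$ whose consecutive ratios lie in $[\frac34,\frac32]$. The number $k$ of steps satisfies

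$$k\le C+\frac{\log(1/r_0)}{\log(3/2)}.$$

Since $\frac{11}{20}\cdot\frac{\log2}{\log(3/2)}<\frac{19}{20}$, we have $2^k\le C\tau^{19/20}$.

Apply Lemma 3.1(iv) along the chain, with $R=\delta=1$. Let $x_j$ be $c_1r_0^2$ times the mass of the $j$-th shell at time $\bar t+j$, where $c_1$ is the constant $c_R$ for $R=1$. Then $x_{j+1}\ge x_j^2$, and $x_0\ge\tau^{-4}$ for large $n$. Therefore

$$m_{r_*}(\bar t+k)\ge\exp\big(-C\tau^{19/20}\log\tau\big).$$

For large $n$ we also have $t_n-(\bar t+k)\ge\tau/2$.

**Step 4. Amplification.** On $[s_n,t_n]$, for large $n$,

$$\mu(B_{r_*/10})\ge\tfrac12-200^2\varepsilon_n\ge\tfrac14.$$

Lemma 3.1(ii) gives $y_{r_*}'\ge(\frac1{24}-\frac1{100})m_{r_*}\ge c\,y_{r_*}$. Hence

$$y_{r_*}(t_n)\ge\exp\big(c\tau-C\tau^{19/20}\log\tau\big)\to\infty.$$

This contradicts $y_{r_*}(t_n)\le r_*^{-2}a(t_n)=400$. ∎

### 3.4. Global solutions

**Theorem 3.5.** *Every global positive solution with $\mu_0(\{0\})=0$ satisfies $a(t)\le Ct^{-1/2}$.*

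*Proof.* Otherwise there are such solutions and times $t_n$ with $t_na(t_n)^2\to\infty$. Let $d(t)$ be the distance from $t$ to the endpoints of $[t_n/2,3t_n/2]$, and let $s_n$ maximize $d(t)a(t)^2$ on this interval. Then $d(s_n)a(s_n)^2\to\infty$, and $a(t)^2\le2a(s_n)^2$ for $|t-s_n|\le d(s_n)/2$.

Rescale so that $a(s_n)=1$. Corollary 3.3 gives $|\mu(s_n)|_2\to0$. On the other hand, there is no atom, so Lemma 3.1(iii) gives $\mu(s_n)(B_r)\le Cr^2$. Hence $|\mu(s_n)|_2\ge r^2(1-Cr^2)$ for every $r$, a contradiction. ∎

## 4. The Cauchy problem with source

From now on $p$ denotes a positive solution without source. The letter $\mu$ denotes a general solution of (2.4), with no sign condition.

### 4.1. An invariant class

For an absolute constant $D$, chosen in the next lemma, put

$$\mathcal B_0=\{p_0\ge0:\ |p_0|_0=1,\ \ |p_0|_{-3/2}\le D,\ \ T(p_0)\le4K^2\}.$$

**Lemma 4.1.** *There is $D$ with the following property. For each $A\ge1$ there is $\lambda_A\ge1$ such that, if $p_0\ge0$, $\|p_0\|\le A$, $T(p_0)\le A$ and $\lambda\ge\lambda_A$, then $\mathcal S_\lambda p(\theta)\in\mathcal B_0$. Here $\theta$ is the first time at which $|p|_0=\lambda^2$.*

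*Proof.* Write $T=T(p_0)$ and take $\lambda^2\ge2KA$. By (3.2) and Lemma 3.1(i),

$$2\lambda^{-4}\le T-\theta\le4K^2\lambda^{-4}.$$

Also $|p(s)|_0^2\le2K^2(A^2+(T-s)^{-1})$. Lemma 2.1(i) therefore gives

$$|p(\theta)|_{-3/2}\le C_A+C\int_0^\infty\frac{s^{-1/8}\,ds}{s+T-\theta}\le C_A+C_1\lambda^{1/2},$$

where $C_1$ is absolute. Take $D=C_1+1$ and $\lambda^{1/2}\ge C_A$, and use (2.5). ∎

For a small absolute constant $\eta\in(0,1]$, let $\mathcal B$ be the set of positive measures at $\|\cdot\|$-distance less than $\eta$ from $\mathcal B_0$.

**Lemma 4.2.** *If $\eta$ is small enough, every solution with $p_0\in\mathcal B$ has the following properties.*

*(i) We have $\frac12\le T(p_0)\le5K^2$, $|p(t)|_0\le4$ for $t\le\frac38$, and $|p(t)|_0\ge c$ for all $t$.*

*(ii) For $0<r<R$ there is $c_{r,R}>0$, independent of $p_0$, such that $p(t)\ge c_{r,R}\,d\xi$ on $\{r\le|\xi|\le R\}$ for $\frac14\le t<T(p_0)$.*

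*Proof.* A solution starting in $\mathcal B_0$ first reaches the mass $5K$ at a time $t_1\le4K^2$. If $p_0$ is within $\eta$ of its datum and $\eta$ is small, Lemma 2.1(ii) gives $|p(t_1)|_0\ge4K$. Since $|p_0|_0\le2$, estimate (3.2) gives $T(p_0)-t_1\le\frac14$. The rest of (i) follows from Lemma 3.1(i).

At $t=\frac18$ we have $|p|_0\ge c$ and, by Lemma 2.1, $|p|_{-3/2}+|p|_2\le C$. Hence some shell $S_\rho$ with $1/C\le\rho\le C$ has mass at least $c$ at that time.

The radius $\rho$ can be joined to any radius in $[\frac23r,\frac23R]$ by $k$ steps with ratios in $[\frac34,\frac32]$, where $k$ depends only on $r$ and $R$. Apply Lemma 3.1(iv) $k+1$ times, with $\delta=\frac1{8(k+1)}$. This proves (ii) at $t=\frac14$. The bound persists because $p(t)\ge e^{-5K^2|\xi|^4}p(\frac14)$. ∎

We now fix the absolute constant

$$\lambda=\max\{\lambda_A,\ 4(2+5K^2)^2\},\qquad\text{where }A=\max\{D+2,\ 5K^2\}.$$

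The next result shows that renormalization halves the distance to $\mathcal B$.

**Proposition 4.3.** *There is $\varepsilon_0>0$ with the following property. Let $p_0\in\mathcal B$, and let $\theta\in[\frac38,5K^2]$ be the first time at which $|p|_0=\lambda^2$. Assume that*

$$\|\mu_0-p_0\|\le\varepsilon,\qquad\sup\|g\|\le\varepsilon,\qquad\varepsilon\le\varepsilon_0.$$

*Then $\|p\|\le C$ and $\|\mu-p\|\le C\varepsilon$ on $[0,\theta]$. Moreover, there is $p_1\in\mathcal B$ such that $\|\mathcal S_\lambda\mu(\theta)-p_1\|\le\varepsilon/2$.*

*Proof.* The bounds on $[0,\theta]$ follow from Lemma 2.1. Write $\mu(\theta)=p(\theta)+f+d$, where

$$f=e^{-\theta|\xi|^4}(\mu_0-p_0)+\int_0^\theta e^{-(\theta-s)|\xi|^4}g(s)\,ds,$$

$$d=\tfrac12\int_0^\theta|\xi|^2e^{-(\theta-s)|\xi|^4}\,\big((\mu+p)*(\mu-p)\big)(s)\,ds.$$

Clearly $\|f\|\le(1+5K^2)\varepsilon$. By Lemma 2.2(i), $d$ has a density with $|d(\xi)|\le C\varepsilon|\xi|$. For $r\le1\le R$ we thus have

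$$\|d\,\mathbf 1_{|\xi|<r}\|\le C\varepsilon r^{7/2},\qquad\|d\,\mathbf 1_{|\xi|>R}\|\le C\varepsilon\int_0^\infty s^{-1/2}e^{-sR^4/2}ds\le C\varepsilon R^{-2}.$$

Fix $r$ and $R$, independently of $\varepsilon$, so that these two norms add up to at most $\varepsilon$. Let $d_0$ be the restriction of $d$ to $\{r\le|\xi|\le R\}$.

If $\varepsilon_0$ is small, then $|d_0(\xi)|\le c_{r,R}$. By Lemma 4.2(ii), the measure $p(\theta)+d_0$ is then positive. We may also assume that $\|d_0\|<\eta$. By Lemma 4.1,

$$p_1:=\mathcal S_\lambda\big(p(\theta)+d_0\big)\in\mathcal B.$$

Finally, (2.5) and the choice of $\lambda$ give

$$\|\mathcal S_\lambda\mu(\theta)-p_1\|\le\lambda^{-1/2}\|f+d-d_0\|\le\lambda^{-1/2}(2+5K^2)\varepsilon\le\varepsilon/2.\qquad∎$$

### 4.2. Finite time blow-up

**Theorem 4.4.** *Let $p_0\ge0$ satisfy $\|p_0\|<\infty$ and $T(p_0)<\infty$. There exist $\delta,C_*>0$, depending on $p_0$, with the following property. If $\|\mu_0-p_0\|\le\delta$ and $\sup\|g\|\le\delta$, then the solution of (2.4) has maximal time $T\le C_*$, and*

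$$|\mu(t)|_{-3/2}\le C_*(T-t)^{-1/8}\qquad\text{for }0\le t<T.\tag{4.1}$$

*If in addition $|\mu_0|_{-2}$ and $\sup|g|_{-2}$ are finite, then $u=U_\mu$ satisfies (1.2) and (1.3). The upper bound in (1.2) holds on all of $\mathbb R^2$, and $u$ is bounded on the set $\{|x|+(T-t)^{1/4}\ge1\}$.*

*Proof.* **Step 1. Iteration.** By Lemma 4.1, a rescaling of $p(t_0)$ belongs to $\mathcal B_0$ for some $t_0$. If $\delta$ is small, Lemma 2.1(ii) shows that the same rescaling of $\mu(t_0)$ is within $\varepsilon_0$ of $\mathcal B_0$. The rescaled source also has norm at most $\varepsilon_0$. A fixed translation in time and a fixed rescaling affect only $C_*$ and $C'$. So we may assume that Proposition 4.3 applies at $t=0$.

By (2.5), each rescaling by $\lambda$ at least halves the norm of the source. The proposition can therefore be iterated indefinitely. We obtain times $0=t_0<t_1<\cdots$ such that

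$$\tfrac38\lambda^{-4n}\le t_{n+1}-t_n\le5K^2\lambda^{-4n}.$$

On $I_n=[t_n,t_{n+1}]$ we can write $\mu=p^n+e^n$, where $p^n$ is a positive solution and

$$\mathcal S_{\lambda^n}p^n(t_n)\in\mathcal B,\qquad\|\mathcal S_{\lambda^n}p^n\|\le C,\qquad\|\mathcal S_{\lambda^n}e^n\|\le C2^{-n}.$$

Let $T=\lim t_n$. Then $T\le C$, and $T-t$ is comparable to $\lambda^{-4n}$ on $I_n$. For large $n$, Lemma 4.2(i) gives

$$c\lambda^{2n}\le\mu(t)(\mathbb R^4)\le|\mu(t)|_0\le C\lambda^{2n}\qquad\text{on }I_n.$$

So $T$ is the maximal time, and (1.2) follows from (2.3). With $\alpha=\frac{\log2}{4\log\lambda}\in(0,\frac14)$, we also have on $I_n$

$$|p^n(t)|_{-3/2}\le C(T-t)^{-1/8},\qquad|e^n(t)|_{-3/2}\le C(T-t)^{-1/8+\alpha}.\tag{4.2}$$

This proves (4.1).

**Step 2. Pointwise bounds in frequency.** By Lemma 2.2(i), the nonlinear term of (2.4) has the density

$$h(\xi,t)=\tfrac12|\xi|^2\int_0^te^{-(t-s)|\xi|^4}(\mu*\mu)(\xi,s)\,ds,$$

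and $|(\mu*\mu)(\xi,s)|\le C|\xi|^{-1}(T-s)^{-1/4}$. Using in turn $T\le C$, $T-s\ge t-s$ and $T-s\ge T-t$, we get

$$|h(\xi,t)|\le C\min\big\{|\xi|,\ \ |\xi|^{-2},\ \ |\xi|^{-3}(T-t)^{-1/4}\big\}.\tag{4.3}$$

For a lower bound, write $\mu*\mu=p^n*p^n+(\mu+p^n)*e^n$ on each $I_n$. By (4.2), the total contribution of the second terms to $|h|$ is at most

$$C|\xi|\int_0^te^{-(t-s)|\xi|^4}(t-s)^{-1/4+\alpha}ds\le C|\xi|^{-2-4\alpha}.$$

The first terms are nonnegative.

Let $t\in I_N$ and $\lambda^n\le|\xi|\le\lambda^{n+1}$, with $n<N$. Consider the times $s$ with $\frac14\le\lambda^{4n}(s-t_n)\le\frac38$. For these, Lemma 4.2(ii) shows that $p^n(s)$ dominates $c\lambda^{-2n}$ times Lebesgue measure on the annulus with radii $\lambda^n$ and $4\lambda^{n+1}$. Hence $(p^n*p^n)(\xi,s)\ge c$. Also $(t-s)|\xi|^4\le C$. Integrating over these times, we obtain

$$h(\xi,t)\ge c|\xi|^{-2}-C|\xi|^{-2-4\alpha}\qquad\text{for }1\le|\xi|\le\lambda^N.\tag{4.4}$$

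**Step 3. The shape of the singularity.** The linear terms of (2.4) have bounded $|\cdot|_{-2}$ norm, so their contribution to $u$ is bounded. Thus

$$u(x,t)=4\pi^2\int_0^\infty J_0(\rho|x|)\,h(\rho,t)\,\rho\,d\rho+O(1).$$

Put $\ell=|x|+(T-t)^{1/4}$. By (4.3), the range $\rho\le1$ contributes $O(1)$.

The range $\rho\ge\max\{1,1/\ell\}$ also contributes $O(1)$. If $|x|\ge\ell/2$, use $|J_0(s)|\le Cs^{-1/2}$ and the second bound in (4.3). Otherwise use the third bound in (4.3). In particular, $u$ is bounded where $\ell\ge1$.

If $\ell<1$, then $J_0(\rho|x|)=1+O(\rho^2\ell^2)$ in the remaining range. Therefore

$$u(x,t)=4\pi^2\int_1^{1/\ell}h(\rho,t)\,\rho\,d\rho+O(1).$$

Since $1/\ell\le C\lambda^N$ on $I_N$, estimates (4.3) and (4.4) give (1.3). ∎

We can now classify the solutions of the Cauchy problem with radial positive definite data.

**Theorem 4.5.** *Let $u_0\not\equiv0$ be radial, with $\hat u_0\ge0$ and $\int_{\mathbb R^2}(1+|\xi|^2)\hat u_0<\infty$. Let $u$ be the solution of (1.1) in $\mathbb R^2$ given by (2.4). Exactly one of the following holds.*

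*(i) The solution is global, and $\|D^2u(t)\|_\infty\le Ct^{-1/2}$ for all $t>0$.*

*(ii) The solution blows up logarithmically at a finite time $T$, and*
$$\sqrt2\,(T-t)^{-1/2}\le\|D^2u(t)\|_\infty\le K\big(\|D^2u_0\|_\infty+(T-t)^{-1/2}\big)\qquad\text{for }0\le t<T.$$

*In case (ii), logarithmic blow-up also occurs for every radial datum $v_0$ such that $\int(1+|\xi|^2)|\hat v_0-\hat u_0|$ is small enough.*

*Finally, there is $\kappa^*\in[4/u_0(0),\infty)$ such that the datum $\kappa u_0$ leads to (i) for $0<\kappa\le\kappa^*$ and to (ii) for $\kappa>\kappa^*$.*

*Proof.* Put $p_0=[u_0]$. If $T(p_0)=\infty$, apply Theorem 3.5.

If $T(p_0)<\infty$, the displayed bounds are Lemma 3.1(i) and Theorem 3.4. Theorem 4.4 gives (1.2) and (1.3), both for $u_0$ and for nearby data. By (4.1) and (2.3), $|w|\le C_*'(T-t)^{-1/8}$ on each annulus around the origin, with $C_*'$ depending on the annulus. Lemma 2.3 then bounds all derivatives of $w$ there. Hence $u$ extends smoothly to $t=T$ away from the origin.

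The set of $\kappa>0$ that lead to blow-up is open by Theorem 4.4. It is nonempty by Lemma 3.1(iii), and it is a half-line by Lemma 2.1(iv).

It remains to show that a datum with $u_0(0)<4$ is global. Put $b(t)=|p(t)|_{-2}=\frac12u(0,t)$. Since $a^2\le b\,|p|_2$,

$$b'=\tfrac12a^2-|p|_2\le\big(\tfrac12b-1\big)|p|_2.$$

If $b(0)<2$, then $b$ decreases and $\int_0^T|p|_2\,dt<\infty$. Hence $\int_0^Ta^2\,dt<\infty$, and Lemma 3.1(i) shows that $T=\infty$. ∎

## 5. The Dirichlet and Navier problems

Let $\mathcal H$ be the space of radial functions in $W^{2,2}_0(\Omega)$ for the Dirichlet problem, and in $W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$ for the Navier problem. Its norm is $\|\Delta u\|_2$.

By [9, Theorem 3.2], each $u_0\in\mathcal H$ generates a unique maximal solution

$$u\in C([0,T);\mathcal H)\cap L^2_{\rm loc}([0,T);W^{4,2}(\Omega))\cap W^{1,2}_{\rm loc}([0,T);L^2(\Omega)),$$

and $\|\Delta u(t)\|_2\to\infty$ as $t\to T$ if $T<\infty$. The contraction estimate in its proof also gives continuous dependence on $u_0$ for short times.

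We need two further facts. The first is interior regularity. The determinant is a sum of second derivatives of the products $u_{x_i}u_{x_j}$, and $\nabla u$ is controlled in every $L^q$, $q<\infty$, by $\|\Delta u\|_2$. The bootstrap of Lemma 2.3, applied to $\nabla u$, therefore shows that $u$ is smooth in $\Omega\times(0,T)$, with local bounds in terms of $\sup\|\Delta u\|_2$. If $u_0\in C^\infty(\Omega)$, this smoothness holds up to $t=0$.

The second is an energy inequality. Let $v$ belong to the class above, satisfy the boundary conditions, and solve $v_t+\Delta^2v=\det(D^2v)+H$. The Gagliardo–Nirenberg inequality and elliptic regularity give $\|\det(D^2v)\|_2^2\le C\|\Delta v\|_2^3\|\Delta^2v\|_2$. Testing the equation with $\Delta^2v$, we find

$$\frac d{dt}\|\Delta v\|_2^2\le C\|\Delta v\|_2^6+C\|H\|_2^2.\tag{5.1}$$

**Theorem 5.1.** *Let $\phi\in C_c^\infty(\mathbb R^2)$ be radial, with $\hat\phi\ge0$, and assume that its solution in $\mathbb R^2$ is not global. Let $\psi\in\mathcal H\cap C^\infty(\overline\Omega)$.*

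*For every sufficiently small $\varepsilon>0$, the function $\psi+\phi(\cdot/\varepsilon)$ has a neighborhood in $\mathcal H$ all of whose elements generate solutions that blow up logarithmically. These solutions remain bounded in $W^{2,2}(\Omega\setminus B_\rho)$ for every $\rho>0$.*

*The statement holds for both the Dirichlet and the Navier problem.*

By Theorem 4.5, we may take $\phi=\kappa\,\phi_0*\phi_0$, where $\phi_0\in C_c^\infty(\mathbb R^2)$ is any nonzero real radial function and $\kappa$ is large.

*Proof.* Let $\delta$ and $C_*$ be given by Theorem 4.4 for $p_0=[\phi]$. In this proof constants may depend on $\phi$ and $\psi$, but not on $\varepsilon$.

Fix smooth radial cut-offs $\chi$ and $\zeta$. The function $\chi$ equals $1$ on $B_{1/2}$ and is supported in $B_{3/4}$. The function $\zeta$ vanishes on $B_{1/8}$ and equals $1$ outside $B_{1/4}$. Put

$$M=1+\|\psi\|_{C^8(\overline\Omega)}+\|\Delta(\zeta\psi)\|_2.$$

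We call $u_0\in\mathcal H\cap C^\infty(\Omega)$ *prepared* if

$$\|\mathcal S_{1/\varepsilon}[\chi u_0]-[\phi]\|<\delta,\qquad\|u_0\|_{C^8(\frac1{16}\le|x|\le\frac{15}{16})}<M,\qquad\|\Delta(\zeta u_0)\|_2<M.$$

By (2.2) and (2.5), the function $\psi+\phi(\cdot/\varepsilon)$ is prepared when $\varepsilon$ is small. In Steps 1 and 2, $u$ is the solution with a prepared datum and $T$ is its maximal time.

**Step 1. The inner part.** The function $\chi u$ solves (1.1) in $\mathbb R^2$ with the source

$$G=\Delta^2(\chi u)-\chi\Delta^2u+\chi\det(D^2u)-\det(D^2(\chi u)).$$

This source is supported in $\frac12\le|x|\le\frac34$ and involves at most three derivatives of $u$. By (2.2), $\|[G(0)]\|\le C$.

Let $[0,t^*)\subset[0,T)$ be the largest interval on which $\|[G]\|\le\varepsilon^{-4}$. For small $\varepsilon$ we have $t^*>0$. Let $\mu$ solve (2.4) with $\mu_0=[\chi u_0]$ and $g=[G]\mathbf 1_{t<t^*}$.

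After rescaling by $1/\varepsilon$, the source has norm at most $\varepsilon^{1/2}\le\delta$. Theorem 4.4 applies, so $\mu$ blows up at a time $T'\le C_*\varepsilon^4$. Estimate (4.1) is scale invariant, and it gives

$$|\mu(t)|_{-3/2}\le C_*(T'-t)^{-1/8}.$$

By uniqueness, $\mu=[\chi u]$ on $[0,t^*)$, and $t^*\le T'$.

**Step 2. The outer part.** By (2.3), the function $w=-u_r/r$ satisfies

$$|w|\le C(t^*-t)^{-1/8}\qquad\text{for }\tfrac1{16}<|x|<\tfrac12,\quad t<t^*.$$

Lemma 2.3 bounds $w$ in $C^6$ on $\frac18\le|x|\le\frac14$. The equation then bounds $u_t$, and hence $u$, on this annulus.

The function $v=\zeta u$ satisfies the same boundary conditions as $u$. It solves (1.1) with a source $H$ given by the formula for $G$, with $\zeta$ in place of $\chi$. This source is supported in $\frac18\le|x|\le\frac14$, so $\|H\|_2\le C$. Since $t^*\le C_*\varepsilon^4$, inequality (5.1) gives, for small $\varepsilon$,

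$$\|\Delta(\zeta u(t))\|_2\le2M\qquad\text{for }t<t^*.\tag{5.2}$$

As $u$ is radial, (5.2) bounds both $u$ and $w$ on $\frac14\le|x|<1$. A second application of Lemma 2.3 bounds $u$ in $C^7$ on $\frac12\le|x|\le\frac34$. Thus $\|[G]\|\le C$ on $[0,t^*)$. For small $\varepsilon$ this is strictly less than $\varepsilon^{-4}$, and so $t^*=T$.

If $T<T'$, then $D^2u$ would be bounded on $B_{1/2}\times[0,T)$. Together with (5.2), this would bound $\|\Delta u\|_2$, which is impossible. Hence $T=T'$.

Theorem 4.4 and (5.2) now give (1.2) and (1.3). Lemma 2.3 gives smoothness up to $t=T$ in $\Omega\setminus\{0\}$. Together with (5.2), this also gives the bound in $W^{2,2}(\Omega\setminus B_\rho)$.

**Step 3. Openness.** Fix a small $\varepsilon$, and let $u^\circ$ be the solution with datum $\psi+\phi(\cdot/\varepsilon)$. It is continuous at $t=0$ in $\mathcal H$ and in $C^\infty_{\rm loc}(\Omega)$. So $u^\circ(t_0)$ is prepared for some small $t_0>0$.

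If $u_0$ is close to $u^\circ(0)$ in $\mathcal H$, then $u(t_0)$ is close to $u^\circ(t_0)$ in $\mathcal H$. By the interior bounds and interpolation, it is also close in $C^8(B_{15/16})$. By (2.2), $u(t_0)$ is then prepared, and Steps 1 and 2 apply from time $t_0$. ∎

**Corollary 5.2.** *For each of the two boundary conditions there is a nonempty open set $\mathcal O\subset\mathcal H$ such that every solution starting in $\mathcal O$ blows up in finite time and satisfies*

$$\sup_{t<T}\|u(t)\|_q<\infty\quad(1\le q<\infty),\qquad c\le\frac{\|u(t)\|_\infty}{\log\frac1{T-t}}\le C\quad(t\text{ close to }T).$$

*As $t\to T$, the solution converges in every $L^q(\Omega)$, $q<\infty$, to a function comparable to $\log(1/|x|)$ near the origin. The set $\mathcal O$ can be chosen dense in $\mathcal H$ for the $W^{1,q}$ norms with $q<2$.*

*Proof.* Let $\mathcal O$ be the union of the neighborhoods given by Theorem 5.1. The estimates follow from (1.3), and the convergence follows by dominated convergence. For the last claim, note that smooth functions $\psi$ are dense in $\mathcal H$, and that $\phi(\cdot/\varepsilon)\to0$ in $W^{1,q}$ for $q<2$. ∎

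## 6. Further results and open problems

### Negative energy does not force blow-up of the $L^2$ norm

The Dirichlet problem is the gradient flow of

$$J(u)=\tfrac12\int_\Omega|\Delta u|^2-\int_\Omega u_{x_1}u_{x_2}u_{x_1x_2}.$$

**Proposition 6.1.** *There are data in $W^{2,2}_0(\Omega)$ with $J(u_0)<0$ whose solutions blow up in finite time while remaining bounded in $L^2(\Omega)$.*

*Proof.* Let $u$ be a Dirichlet solution from Corollary 5.2. By [9, Lemmas 4.1 and 4.4],

$$\frac d{dt}J(u)=-\|u_t\|_2^2,\qquad\|\Delta u\|_2^2=6J(u)+2\int_\Omega uu_t.$$

Suppose that $J(u(t))$ is bounded below. Then $u_t\in L^2(0,T;L^2(\Omega))$. Since $\|u\|_2$ is bounded, the second identity gives $\int_0^T\|\Delta u\|_2^4\,dt<\infty$. By (5.1) and Gronwall's inequality, $\|\Delta u\|_2$ is then bounded, which is false.

Hence $J(u(t))\to-\infty$. We may take $u(t)$, with $t$ close to $T$, as the initial datum. ∎

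These data lie below the mountain pass level and in the unstable set of [9]. The $L^2$ blow-up asserted in [20] therefore cannot mean that $\|u(t)\|_2$ diverges at the maximal existence time for all such data. As Ball [1] pointed out, a concavity argument bounds the life span without identifying the norm that diverges.

We close with some questions that remain open.

• **Convergence to a profile.** Estimates (4.3) and (4.4) confine the rescaled solution between two absolute bounds. Does it converge to a self-similar solution? Does $u(x,T)/\log(1/|x|)$ have a universal limit as $x\to0$?

• **Nonradial perturbations.** In the plane, the Fourier transform of $\det(D^2u)$ is $\frac12\int(\xi\wedge\eta)^2\,\hat u(\eta)\hat u(\xi-\eta)\,d\eta$. Positivity is thus preserved without any symmetry, but Lemma 2.2 is lost. Is logarithmic blow-up stable under all perturbations, and in all domains?

• **Other radial singularities.** We do not claim that every radial blow-up is logarithmic. A singularity on a circle would formally be governed by the one-dimensional version of (2.1), whose blow-up was studied in [2]. Does such a singularity occur?

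• **Continuation after blow-up.** The final state belongs to every $L^q$ with $q<\infty$. Can the evolution be continued beyond $T$ in a natural way?
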